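\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cO}{\mathcal{O}}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Sym}{Sym}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\begin{document}

\title{The Gutt--Hutchings Capacities Are Not Subadditive}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gutt and Hutchings \cite{GH} used $S^1$-equivariant symplectic homology to attach capacities $c_1\le c_2\le\cdots$ to a star-shaped domain. We answer in the negative the question whether $c_{k+l}\le c_k+c_l$ always holds. In every dimension $2n\ge 8$ the inequality fails for smooth strongly convex domains arbitrarily close to the ball. The examples come from convex hulls of families of ellipsoids. We compute the relevant capacities from the order of a pole in the periodic equivariant cohomology of the parameter space.
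\end{abstract}

\maketitle

\section{Introduction}

Ekeland and Hofer associated a sequence of numbers to a convex domain $K\subset\C^n$ by applying the Fadell--Rabinowitz index to Clarke's dual action functional \cite{EH1}. They later defined a sequence of symplectic capacities for all subsets of $\C^n$ \cite{EH2}. A Floer-theoretic sequence $c_k(K)$ was constructed by Gutt and Hutchings \cite{GH}. It agrees with the numbers of \cite{EH1} on convex domains by a theorem of Matijevi\'c \cite{Ma}, and it is identified with the capacities of \cite{EH2} by Gutt and Ramos \cite{GR}.

A basic question about this sequence is whether it is \emph{subadditive}:
\begin{equation}\label{eqn:sub}
c_{k+l}(K)\le c_k(K)+c_l(K)\qquad\text{for all }k,l\ge1 .
\end{equation}
To the best of our recollection, the question is due to Kerman and Liang \cite{KL}. For ellipsoids, and for all convex toric domains, \eqref{eqn:sub} follows from the formula of \cite[Theorem 1.6]{GH} and the triangle inequality. The closely related capacities of McDuff and Siegel \cite{MS} are subadditive on every domain. By Fekete's lemma, \eqref{eqn:sub} would also imply that $c_k(K)/k$ converges. This limit is discussed in \cite{CHLS,Ir,FL}, and it is known to exist for convex and concave toric domains \cite{GH}. Our main result is that \eqref{eqn:sub} is false, even for convex domains. We write $B(a)=\{\pi|z|^2\le a\}\subset\C^n$, so that $c_k(B(1))=\lceil k/n\rceil$.

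\begin{thm}\label{thm:main}
For all $n\ge4$ and $m\ge2$ there is a smooth strongly convex domain $K\subset\C^n$, invariant under the Hopf action, such that $B(\frac{m+1}{m+3})\subset K\subset B(1)$ and
\[
c_n(K)=1,\qquad c_{mn}(K)<m,\qquad c_{(m+1)n}(K)=m+1 .
\]
In particular, $c_{(m+1)n}(K)>c_{mn}(K)+c_n(K)$.
\end{thm}

For instance, there is a convex domain in $\R^8$ with $c_{12}>c_8+c_4$.

The idea comes from Zhao's localization theorem for periodic symplectic cohomology \cite{Zh}. Her proof shows that a good Reeb orbit of multiplicity $M$ contributes the factor $\pm Mu$ to the equivariant differential, where $u$ is the equivariant parameter. Over $\Q((u))$ one can divide by this factor, and only the constant loops remain. We carry out this division for a family of orbits. If the simple orbits form the unit circle bundle of a line bundle with first Chern class $h$, the factor becomes $Mu+h$. It is still invertible after localization, but its inverse has higher order poles, with coefficients given by powers of $h/M$. We show that the capacities detect these poles. The denominator $M$ lets a pole cancel for one multiplicity and survive for the next. In fact the cancellations can be prescribed.

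\begin{thm}\label{thm:pattern}
Let $N,r\ge1$, and let $\cD\subset\{1,\dots,N\}$ be a nonempty set which contains the divisors of each of its elements. There exist $n\ge r$ and a smooth strongly convex Hopf-invariant domain $K\subset B(1)\subset\C^n$ such that, for $1\le M\le N$,
\[
\begin{cases}
c_{nM-r+1}(K)=\dots=c_{nM}(K)=M&\text{if }M\in\cD,\\
c_{nM}(K)<M&\text{if }M\notin\cD .
\end{cases}
\]
\end{thm}

Taking $N=3$ and $\cD=\{1,3\}$ gives $c_{3n-r+1}>c_{2n}+c_n$. Hence \eqref{eqn:sub} cannot be repaired by lowering the index $k+l$ by a constant independent of the dimension.

\begin{rmk}
Bounding an index by an equivariant Euler class is a standard device \cite{FR}, as is inverting such a class \cite{AB}. The factors $Mu+h$ appear in Givental's work on loop spaces \cite{Gi}. Families of ellipsoid embeddings were studied with contact homology by Chaidez and Munteanu \cite{CM}. Deutsch \cite{De} uses Clarke duality to study capacities with finite coefficients, and Li and Zhang \cite{LZ} study products and toric domains by sheaf methods. All our coefficients are rational. The new ingredient is the exact formula of Theorem \ref{thm:formula}.
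\end{rmk}

\begin{rmk}
We do not decide whether \eqref{eqn:sub} holds in dimensions four and six, or whether $c_k(K)/k$ always converges.
\end{rmk}

The paper is arranged as follows. Section \ref{sec:loc} contains the family version of the localization computation. In section \ref{sec:cap} we recall the description of $c_k$ by Clarke's functional, which is the only Floer-theoretic input. Section \ref{sec:hull} introduces convex hulls of families of ellipsoids, and section \ref{sec:formula} determines which of their capacities are equal to a given integer $M$. The lower bound comes from the pole just described. The upper bound comes from pushing a sphere of loops off the $M$-fold covered orbits. In section \ref{sec:comp} we evaluate the formula for families over projective spaces and deduce Theorems \ref{thm:main} and \ref{thm:pattern}.

\subsection*{Standing Notations}\ \\
$\bullet$ (Cohomology) We use singular cohomology with coefficients in $\Q$. The representation of $S^1=\R/\Z$ of weight $j$ is denoted by $\C_j$, and $u\in H^2_{S^1}(\mathrm{pt})$ is the Euler class of $\C_1$.\\
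$\bullet$ (Convex bodies) We write $\langle\cdot,\cdot\rangle$ for the real inner product on $\C^n$. A convex body is a compact convex set with the origin in its interior. All convex bodies below are Hopf-invariant, that is, invariant under multiplication by unit complex numbers. Such a body $K$ is smooth and strongly convex if the square $H_K$ of its gauge function is smooth with positive definite Hessian away from the origin.

\section{Localization of Euler Classes}\label{sec:loc}

\begin{definition}[\cite{FR}]
The \emph{index} of an $S^1$-space $X$ is
\[
\ind X=\sup\{k\ge1\mid u^{k-1}\neq0\text{ in }H^*_{S^1}(X)\},\qquad \ind\emptyset=0 .
\]
\end{definition}

If there is an equivariant map $X\to Y$, then $\ind X\le\ind Y$. The index of an increasing union of invariant open sets is the supremum of their indices, because a nonzero class pairs nontrivially with a singular cycle. If $V$ is a sum of $d$ representations $\C_j$ with $j\ge1$, its unit sphere has equivariant cohomology $\Q[u]/(u^d)$.

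Let $P$ be a closed manifold with the trivial action. If $E\to P$ is a complex vector bundle with Chern roots $x_\alpha$, then
\[
e(E\otimes\C_j)=\prod_\alpha(x_\alpha+ju)\in H^*_{S^1}(P)=H^*(P)[u].
\]
The periodic equivariant cohomology of $P$ is the localization $H^*(P)[u,u^{-1}]$.

\begin{lem}\label{lem:loc}
Let $L\to P$ be a Hermitian line bundle with $c_1(L)=h$. Let $M\ge1$, and let $\Gamma$ be the unit circle bundle of $L\otimes\C_M$.
\begin{enumerate}
\item The class $Mu+h$ is invertible in $H^*(P)[u,u^{-1}]$.
\item We have $H^*_{S^1}(\Gamma)\cong H^*(P)$, and the pullback of $p(u)\in H^*(P)[u]$ to $\Gamma$ is $\bar p:=p(-h/M)$.
\item The order of the pole of $p(u)/(Mu+h)$ at $u=0$ is the least $d\ge0$ with $h^d\bar p=0$.
\end{enumerate}
\end{lem}

\begin{proof}
Since $h$ is nilpotent, the finite sum $\sum_{i\ge0}(-h)^i(Mu)^{-i-1}$ is an inverse of $Mu+h$. In particular $Mu+h$ is not a zero divisor. The Gysin sequence then gives $H^*_{S^1}(\Gamma)=H^*(P)[u]/(Mu+h)$, which is (2). Finally, $p(u)-\bar p$ is divisible by $Mu+h$ in $H^*(P)[u]$. So the polar part of $p(u)/(Mu+h)$ is
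\[
\sum_{i\ge0}\frac{(-h)^i\,\bar p}{(Mu)^{i+1}},
\]
which proves (3).
\end{proof}

When $P$ is a point, $Mu+h$ is the local contribution $Mu$ of \cite[Section 6]{Zh}. The product of these factors is what is inverted in the computation for the disk in \cite[Section 8]{Zh}.

\section{Capacities of Convex Domains}\label{sec:cap}

For a convex body $K$ we put
\[
g_K(y)=\pi\max_{z\in K}\langle y,z\rangle^2 .
\]
If $A$ is a positive Hermitian operator, the ellipsoid $E_A=\{\pi\langle A^{-1}z,z\rangle\le1\}$ has $g_{E_A}(y)=\langle Ay,y\rangle$. In particular $g_{B(1)}(y)=|y|^2$.

Let $L^2_0$ be the space of square integrable loops $y(t)=\sum_{j\neq0}y_je^{2\pi ijt}$ in $\C^n$ with mean zero. The circle acts by rotating the loops, so the $j$-th Fourier mode is a copy of $\C^n\otimes\C_j$. Define
\[
\cA(y)=\sum_{j\ne0}\frac{|y_j|^2}{j},\qquad \cG_K(y)=\int_0^1g_K(y(t))\,dt ,
\]
and, for $T>0$, the invariant open set
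\[
Z_T(K)=\{y\in L^2_0\mid \cG_K(y)<T\cA(y)\}.
\]
Under the substitution $y=-i\dot v/(2\sqrt\pi)$, the function $\cA$ is the symplectic action of the loop $v$, and $\cG_K$ is Clarke's functional $\int H_K^*(-i\dot v)\,dt$ \cite{Cl}. The set $Z_T(K)$ retracts radially onto the sublevel set $\{\cA=1,\ \cG_K<T\}$. In this notation, the comparison between \cite{GH} and \cite{EH1} reads as follows.

\begin{thm}[Matijevi\'c \cite{Ma}]\label{thm:clarke}
If $K$ is smooth and strongly convex, its Gutt--Hutchings capacities are
\begin{equation}\label{eqn:ck}
c_k(K)=\inf\{T>0\mid \ind Z_T(K)\ge k\}.
\end{equation}
\end{thm}

We use \eqref{eqn:ck} to define $c_k(K)$ for all convex bodies. It is immediate that $c_k$ is monotone under inclusion and that $c_k(sK)=s^2c_k(K)$. Since $Z_T(K)$ is the union of the sets $Z_{T'}(K)$ with $T'<T$, we also have
\begin{equation}\label{eqn:strict}
c_k(K)<T\iff \ind Z_T(K)\ge k .
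\end{equation}
The next lemma will let us return to smooth domains.

\begin{lem}\label{lem:smooth}
Let $K\subset B(1)$ be a convex body and let $\epsilon>0$. There is a smooth strongly convex Hopf-invariant body $K'$ with $K\subset K'\subset B(1)\cap(1+\epsilon)K$.
\end{lem}

\begin{proof}
Approximate $K$ by a smooth strongly convex body, and average its squared gauge over the Hopf action. This gives an invariant smooth strongly convex squared gauge $H_1$ and a number $\eta>0$ with
\[
(1+\epsilon)^{-2}H_K\le H_1\le(1+\eta)^{-2}H_K .
\]
Let $H_0=\pi|z|^2$, so that $H_0\le H_K$. Choose a smooth convex function $\varphi$ which equals $\max(x,1)$ outside $I=[(1+\eta)^{-1},1+\eta]$, and put $H'=H_0\,\varphi(H_1/H_0)$.

The function $(s,t)\mapsto t\varphi(s/t)$ is convex, and its two partial derivatives are nonnegative and never both zero. Hence $H'$ has positive definite Hessian away from the origin. We have $H'\ge\max(H_0,H_1)$, with equality where $H_1/H_0\notin I$. Where $H_1/H_0\in I$, we have $H'\le(1+\eta)H_0\le(1+\eta)^2H_1$. Thus $H'\le H_K$ everywhere, and $K'=\{H'\le1\}$ has the required properties.
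\end{proof}

\section{Convex Hulls of Families of Ellipsoids}\label{sec:hull}

\begin{definition}\label{defn:family}
Let $P$ be a closed connected oriented manifold. A \emph{family of ellipsoids} over $P$ consists of numbers $a_1,\dots,a_s,a_R\in(0,1)$ and a smooth orthogonal splitting into complex subbundles
\[
P\times\C^n=L\oplus E_1\oplus\dots\oplus E_s\oplus R ,
\]
where $L$ has rank one, such that the following hold.
\begin{enumerate}
\item The map $P\to\C P^{n-1}$, $b\mapsto L_b$, is an embedding. Thus $\Lambda=\bigcup_b(L_b\setminus0)$ is a submanifold of $\C^n\setminus0$.
\item For every $w\in L_b\setminus0$, the tangent space $T_w\Lambda$ is orthogonal to $E_{1,b},\dots,E_{s,b}$.
\end{enumerate}
Let $A_b$ be the operator which equals $1$ on $L_b$, $a_i$ on $E_{i,b}$, and $a_R$ on $R_b$. The \emph{hull} of the family is the convex hull $K$ of $\bigcup_bE_{A_b}$. An integer $M\ge1$ is \emph{admissible} if $a_R\ge M/(M+1)$.
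\end{definition}

The hull is Hopf-invariant, and it is contained in $B(1)$. Put $D_b=1-A_b$. The support function of a convex hull is the maximum of the support functions, so
\begin{equation}\label{eqn:delta}
g_K(y)=\max_b\langle A_by,y\rangle=|y|^2-\delta(y),\qquad\text{where }\ \delta(y)=\min_b\langle D_by,y\rangle .
\end{equation}
The function $\delta$ is nonnegative and Hopf-invariant, and it vanishes exactly on $\Lambda\cup\{0\}$. We need its behaviour to second order along $\Lambda$. For a unit vector $w\in L_b$, define
\[
q_w(\zeta)=\min_{\tau\in T_w\Lambda}\langle D_b(\zeta-\tau),\zeta-\tau\rangle,\qquad\zeta\in\C^n .
\]
Let $\Pi_i$ be the orthogonal projection to $E_{i,b}$. Condition (2) says that $\Pi_i\tau=0$ for $\tau\in T_w\Lambda$. Also $\ker D_b=L_b\subset T_w\Lambda$. Therefore
\begin{equation}\label{eqn:q}
q_w(\zeta)\ge\sum_{i=1}^s(1-a_i)|\Pi_i\zeta|^2,\qquad\text{and}\qquad q_w(\zeta)>0\ \text{ if }\zeta\notin T_w\Lambda .
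\end{equation}

\begin{lem}\label{lem:second}
Suppose that $w_\nu\in\Lambda$ are unit vectors converging to $w\in L_b$, that $\zeta_\nu\to\zeta$ in $\C^n$, and that $\rho_\nu>0$ tends to zero. Then
\[
\liminf_\nu\ \rho_\nu^{-2}\,\delta(w_\nu+\rho_\nu\zeta_\nu)\ge q_w(\zeta).
\]
\end{lem}

\begin{proof}
We may pass to a subsequence realizing the lower limit. Put $y_\nu=w_\nu+\rho_\nu\zeta_\nu$. Let $b_\nu$ attain the minimum in \eqref{eqn:delta} for $y_\nu$, and let $y'_\nu$ be the orthogonal projection of $y_\nu$ to $L_{b_\nu}$. There is a constant $c>0$ with $D_{b'}\ge c$ on $L_{b'}^\perp$ for all $b'$. Testing the minimum at the base point of $w_\nu$ gives
\[
c\,|y_\nu-y_\nu'|^2\le\delta(y_\nu)\le|y_\nu-w_\nu|^2=O(\rho_\nu^2).
\]
After passing to a further subsequence, $(y'_\nu-w_\nu)/\rho_\nu$ converges to a vector $\tau$. The points $y_\nu'$ and $w_\nu$ lie on the submanifold $\Lambda$ and tend to $w$. Hence $\tau\in T_w\Lambda$, and $b_\nu\to b$ by condition (1). It follows that
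\[
\rho_\nu^{-2}\delta(y_\nu)=\rho_\nu^{-2}\langle D_{b_\nu}(y_\nu-y'_\nu),y_\nu-y_\nu'\rangle\longrightarrow\langle D_b(\zeta-\tau),\zeta-\tau\rangle\ge q_w(\zeta).\qedhere
\]
\end{proof}

\section{The Capacity Formula}\label{sec:formula}

Fix a family of ellipsoids with hull $K$, and an admissible integer $M$. Let $h=c_1(L)$, and consider the equivariant bundle
\begin{equation}\label{eqn:extra}
\cE_M=\bigoplus_{i=1}^s\ \bigoplus_{M<j<M/a_i}E_i\otimes\C_j\ \longrightarrow P .
\end{equation}
We regard its fibres as spaces of loops in $L_0^2$. Define
\begin{equation}\label{eqn:dM}
\mathbf e_M=e(\cE_M)\big|_{u=-h/M}\in H^*(P),\qquad d_M=\min\{d\ge0\mid h^d\,\mathbf e_M=0\}.
\end{equation}
By Lemma \ref{lem:loc}, $d_M$ is the order of the pole of $e(\cE_M)/(Mu+h)$.

\begin{thm}\label{thm:formula}
Let $1\le k\le nM$. Then $c_k(K)=M$ if $k>nM-d_M$, and $c_k(K)<M$ otherwise.
\end{thm}

By \eqref{eqn:strict}, we have to compute the index of $Z:=Z_M(K)=\{\Phi<0\}$, where
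\begin{equation}\label{eqn:Phi}
\Phi(y)=\cG_K(y)-M\cA(y)=\sum_{j\ne0}\Big(1-\frac Mj\Big)|y_j|^2-\int_0^1\delta(y(t))\,dt .
\end{equation}
Throughout this section, $V=\bigoplus_{j=1}^M\C^n\otimes\C_j\subset L^2_0$.

\begin{prop}\label{prop:upperindex}
If $d_M\ge1$, then $\ind Z\le nM-d_M$.
\end{prop}

\begin{proof}
For $b\in P$, consider the quadratic form
\[
\Phi_b(y)=\int_0^1\langle A_by(t),y(t)\rangle\,dt-M\cA(y)=\sum_{j\neq0}\Big\langle\Big(A_b-\frac Mj\Big)y_j,\,y_j\Big\rangle .
\]
By \eqref{eqn:delta} we have $\Phi_b\le\Phi$. The $j$-th mode of an eigenspace of $A_b$ with eigenvalue $a$ is negative for $\Phi_b$ exactly when $1\le j<M/a$. This means $1\le j\le M-1$ for $L$. It means $1\le j\le M$ for $R$, since $M$ is admissible. For $E_i$ it means $1\le j\le M$ or $M<j<M/a_i$. The negative spaces of the forms $\Phi_b$ therefore form an equivariant bundle $V^-\to P$ with
\[
V^-\oplus(L\otimes\C_M)=(P\times V)\oplus\cE_M .
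\]
We take Euler classes and divide by $Mu+h$ in $H^*(P)[u,u^{-1}]$, obtaining
\begin{equation}\label{eqn:key}
e(V^-)=(M!)^n\,u^{nM}\,\frac{e(\cE_M)}{Mu+h}.
\end{equation}
Write $e(V^-)=\sum_{i\ge0}e_iu^i$ with $e_i\in H^*(P)$. By Lemma \ref{lem:loc}(3) and \eqref{eqn:key}, the coefficient $e_{nM-d_M}$ is nonzero.

If $y\in Z$, then $\Phi_b(y)<0$ for all $b$, so the orthogonal projection of $y$ to $V^-_b$ is nonzero. This projection is a nowhere vanishing equivariant section of the pullback of $V^-$ to $P\times Z$. Consequently
\[
\sum_ie_i\otimes u^i=0\qquad\text{in }H^*_{S^1}(P\times Z)=H^*(P)\otimes H^*_{S^1}(Z).
\]
The classes $e_i$ have distinct degrees, so each term vanishes separately. Hence $u^{nM-d_M}=0$ on $Z$.
\end{proof}

For the opposite inequality, let $S$ be the unit sphere of $V$, and let
\[
\Gamma=\{we^{2\pi iMt}\mid w\in\Lambda,\ |w|=1\}\subset S .
\]
This is the unit circle bundle of $L\otimes\C_M$, and it is an oriented invariant submanifold of $S$. Formula \eqref{eqn:Phi} shows that
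\begin{equation}\label{eqn:onS}
\Phi<0\ \text{ on }S\setminus\Gamma .
\end{equation}
For small $\epsilon>0$, the set $U_\epsilon=\{v\in S\mid\dist(v,\Gamma)\le\epsilon\}$ is a tubular neighborhood of $\Gamma$, where distances are measured in the norm of $V$. Let $\sigma\colon U_\epsilon\to\Gamma$ be the nearest point retraction, and let $b(v)\in P$ be the base point of $\sigma(v)$. We thicken the sphere near $\Gamma$ in the directions of $\cE_M$:
\[
X_\epsilon=S\cup\{v+f\mid v\in U_\epsilon,\ f\in(\cE_M)_{b(v)},\ \|f\|\le\epsilon\}\subset L_0^2 .
\]
This is an invariant set. The loops $f$ are orthogonal to $V$, and shrinking $f$ gives an equivariant deformation retraction of $X_\epsilon$ onto $S$.

\begin{lem}\label{lem:negative}
For all sufficiently small $\epsilon>0$, we have $X_\epsilon\setminus\Gamma\subset Z$.
\end{lem}

\begin{proof}
Suppose that $\epsilon_\nu\to0$, and that $y_\nu=v_\nu+f_\nu\in X_{\epsilon_\nu}\setminus\Gamma$ satisfies $\Phi(y_\nu)\ge0$. By \eqref{eqn:onS} we have $f_\nu\ne0$, and so $v_\nu\in U_{\epsilon_\nu}$. Write
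\[
\sigma(v_\nu)=w_\nu e^{2\pi iMt},\qquad y_\nu=\sigma(v_\nu)+\rho_\nu\eta_\nu,\qquad\rho_\nu>0,\quad\|\eta_\nu\|=1 .
\]
Then $\rho_\nu\to0$. The loops $\eta_\nu$ lie in a fixed finite-dimensional space of trigonometric polynomials. We may therefore assume that $w_\nu\to w\in L_b$, and that $\eta_\nu$ converges uniformly to a loop $\eta=\sum_{j\ge1}\eta_je^{2\pi ijt}$ of norm one. The modes of $\eta$ with $j>M$ belong to $(\cE_M)_b$.

The vector $v_\nu-\sigma(v_\nu)$ is orthogonal to the tangent space of $\Gamma$ at $\sigma(v_\nu)$. Since both $v_\nu$ and $\sigma(v_\nu)$ have norm one, its inner product with $\sigma(v_\nu)$ is $-\frac12\|v_\nu-\sigma(v_\nu)\|^2=O(\rho_\nu^2)$. Dividing by $\rho_\nu$ and passing to the limit, we obtain
\begin{equation}\label{eqn:perp}
\eta_M\perp T_w\Lambda .
\end{equation}

By Hopf invariance, $\delta(y_\nu(t))=\delta(w_\nu+\rho_\nu e^{-2\pi iMt}\eta_\nu(t))$. The mode $j=M$ does not contribute to the sum in \eqref{eqn:Phi}. Lemma \ref{lem:second} and Fatou's lemma now give
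\[
0\le\limsup_\nu\frac{\Phi(y_\nu)}{\rho_\nu^2}\le Q:=\sum_{j\ge1}\Big(1-\frac Mj\Big)|\eta_j|^2-\int_0^1q_w\big(e^{-2\pi iMt}\eta(t)\big)\,dt .
\]
By the first inequality in \eqref{eqn:q} and Parseval's identity,
\[
Q\le\sum_{1\le j<M}\Big(1-\frac Mj\Big)|\eta_j|^2+\sum_{i=1}^s\ \sum_{M<j<M/a_i}\Big(a_i-\frac Mj\Big)|\Pi_i\eta_j|^2 .
\]
Every coefficient on the right is negative. Since $Q\ge0$, we must have $\eta_j=0$ for all $j\ne M$. Then $\eta_M$ is a unit vector and $Q=-q_w(\eta_M)$. This is negative by \eqref{eqn:perp} and \eqref{eqn:q}, a contradiction.
\end{proof}

\begin{prop}\label{prop:lowerindex}
We have $\ind Z\ge nM-d_M$.
\end{prop}

\begin{proof}
Let $X=X_\epsilon$ be as in Lemma \ref{lem:negative}. It suffices to bound the index of $X\setminus\Gamma$. Suppose that $u^k=0$ on $X\setminus\Gamma$. Then $u^k\in H^*_{S^1}(X)$ is the image of a class $\beta\in H^*_{S^1}(X,X\setminus\Gamma)$.

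Let $\mathcal N$ be the normal bundle of $\Gamma$ in $S$, which is oriented. A neighborhood of $\Gamma$ in $X$ is equivariantly homeomorphic to the total space of $\mathcal N\oplus\cE_M|_\Gamma$, and it meets $S$ in the total space of $\mathcal N$. By excision and the Thom isomorphism, the restriction map
\[
H^*_{S^1}(X,X\setminus\Gamma)\longrightarrow H^*_{S^1}(S,S\setminus\Gamma)
\]
is identified with multiplication by $e(\cE_M)|_\Gamma$ on $H^*_{S^1}(\Gamma)$. By Lemma \ref{lem:loc}(2), this Euler class is $\mathbf e_M$, and $u$ acts on $H^*_{S^1}(\Gamma)$ as $-h/M$. So $u^{d_M}$ annihilates the restriction of $\beta$. It follows that $u^{k+d_M}=0$ in $H^*_{S^1}(S)=\Q[u]/(u^{nM})$, that is, $k\ge nM-d_M$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:formula}]
If $k\le nM-d_M$, then $c_k(K)<M$ by Proposition \ref{prop:lowerindex} and \eqref{eqn:strict}. If $nM-d_M<k\le nM$, then $d_M\ge1$, and $c_k(K)\ge M$ by Proposition \ref{prop:upperindex} and \eqref{eqn:strict}. In this case equality holds, because $c_k(K)\le c_k(B(1))\le M$.
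\end{proof}

\section{Computations for Families over Projective Spaces}\label{sec:comp}

We write $\xi=c_1(\cO(-1))\in H^2(\C P^d)$. When all the $E_i$ are line bundles, definition \eqref{eqn:dM} becomes
\begin{equation}\label{eqn:lines}
\mathbf e_M=\prod_{i=1}^s\ \prod_{M<j<M/a_i}\Big(c_1(E_i)-\frac jM\,h\Big).
\end{equation}

It is enough to prove Theorems \ref{thm:main} and \ref{thm:pattern} for the hull $K$ of a family. Indeed, let $K'$ be given by Lemma \ref{lem:smooth}. An equality $c_k(K)=M$ with $k\le nM$ passes to $K'$, since $K\subset K'\subset B(1)$. Finitely many strict inequalities $c_k(K)<M$ pass to $K'$ when $\epsilon$ is small, since $c_k(K')\le(1+\epsilon)^2c_k(K)$. By Theorem \ref{thm:clarke}, the numbers $c_k(K')$ are the Gutt--Hutchings capacities of $K'$.

\subsection{The projective line}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $P=\C P^1$, embedded holomorphically in $\C P^{n-1}$ by
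\[
[x_0:x_1]\longmapsto[x_0^m:x_0^{m-1}x_1:x_0x_1^{m-1}:x_1^m:0:\dots:0].
\]
Let $L$ be the pullback of the tautological bundle, so that $h=m\xi$. For $w\in L_b\setminus0$, the space $T_w\Lambda$ is a complex plane depending only on $b$. The orthogonal complements of these planes form a complex bundle $F\to\C P^1$ of rank $n-2\ge2$. The real rank of $F\otimes\cO(m+1)$ exceeds the dimension of the base, so this bundle has a nowhere vanishing smooth section. Hence $F$ contains a line subbundle $E_1$ with $c_1(E_1)=(m+1)\xi$. Set
\[
s=1,\qquad R=(L\oplus E_1)^\perp,\qquad a_1=\frac{m+1}{m+3},\qquad a_R=\frac{m+1}{m+2}.
\]
This is a family of ellipsoids for which every $M\le m+1$ is admissible. Its hull satisfies $B(a_1)\subset K\subset B(1)$. We evaluate \eqref{eqn:lines} for three values of $M$.

For $M=1$ we have $M/a_1<2$, so the product is empty. Thus $\mathbf e_1=1$ and $d_1=2$.

For $M=m$ we have $M/a_1=m+2-\frac2{m+1}$. Since $m\ge2$, the only factor has $j=m+1$, and
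\[
\mathbf e_m=(m+1)\xi-\frac{m+1}{m}\,m\xi=0,\qquad d_m=0 .
\]

For $M=m+1$ we have $M/a_1=m+3$. The only factor has $j=m+2$, and
\[
\mathbf e_{m+1}=(m+1)\xi-\frac{m+2}{m+1}\,m\xi=\frac{\xi}{m+1}\neq0,\qquad d_{m+1}=1 .
\]

Theorem \ref{thm:formula} gives $c_n(K)=1$, $c_{mn}(K)<m$ and $c_{(m+1)n}(K)=m+1$.
\end{proof}

\begin{rmk}
For $n=4$ and $m=2$ one can write down such a family explicitly in $\C^4=\Sym^2\C^2\oplus\C$. For a unit vector $x\in\C^2$, put $x^\perp=(-\bar x_1,\bar x_0)$. Let $L$ and $E_1$ be spanned by
\[
w(x)=(x\otimes x,\ 0)\qquad\text{and}\qquad f(x)=(x_0^5\,x^\perp\otimes x^\perp,\ x_1^3),
\]
and take $a_1=3/5$ and $a_R=3/4$. The maps $w$ and $f$ have weights $2$ and $3$ under the Hopf action. So the loops $w(x)e^{4\pi it}+\epsilon f(x)e^{6\pi it}$ depend equivariantly on $x\in S^3$, and they push a double cover of $\Gamma$ into $Z_2(K)$. For $M=3$ the two available modes are $3$ and $4$. The obstruction to a similar push is $\mathbf e_3=\xi/3$.
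\end{rmk}

\subsection{Higher projective spaces}

\begin{proof}[Proof of Theorem \ref{thm:pattern}]
Let $m_1,\dots,m_s\ge2$ be the elements of $\{1,\dots,N\}\setminus\cD$. An integer $M\le N$ lies in $\cD$ if and only if none of the $m_i$ divides it. Put
\[
d=sN+r,\qquad \ell=N!,\qquad \ell_i=\ell\,\frac{m_i+1}{m_i}\in\Z ,
\]
and take
\[
P=\C P^d,\qquad \C^n=\Sym^\ell(\C^{d+1})\oplus(\C^{d+1})^{\oplus s}.
\]
Over $[x]\in P$, let $L$ be spanned by $x^{\otimes\ell}$. Let $E_i$ be spanned by $(x_0^{\ell_i},\dots,x_d^{\ell_i})$ in the $i$-th copy of $\C^{d+1}$, and let $R$ be the orthogonal complement of these lines. The Veronese map is an embedding, and $\Lambda$ lies in the first summand. Hence both conditions of Definition \ref{defn:family} hold. We have $h=\ell\xi$ and $c_1(E_i)=\ell_i\xi$.

Take $a_R=N/(N+1)$, so that every $M\le N$ is admissible. Choose $a_i<m_i/(m_i+1)$ so close to this bound that, for each $M\le N$ and each integer $j$, we have $j<M/a_i$ if and only if $j\le M+M/m_i$. Then \eqref{eqn:lines} reads
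\[
\mathbf e_M=\prod_{i=1}^s\ \prod_{M<j\le M+M/m_i}\ \frac{\ell}{M}\Big(M+\frac{M}{m_i}-j\Big)\,\xi .
\]
If $M\notin\cD$, then some $m_i$ divides $M$, and one of the factors vanishes. In this case $d_M=0$.

If $M\in\cD$, no factor vanishes. Then $\mathbf e_M$ is a nonzero multiple of $\xi^{\mu}$, where $\mu=\sum_i\lfloor M/m_i\rfloor\le sN$. In this case $d_M=d+1-\mu>r$.

Theorem \ref{thm:formula} gives the result in both cases.
\end{proof}

\end{document}
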